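# The visible boundary at the endpoint: uniform subdomains and the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibara and Korte showed that if the boundary of a domain in an Ahlfors regular PI-space is thick in dimension $s$, then the part accessible by John curves is large in every dimension $s-\varepsilon$. Eriksson-Bique, Gibara, Korte and Shanmugalingam removed the $\varepsilon$ below the critical dimension. In that range we show that a *uniform* subdomain meets the boundary in a set containing an *Ahlfors $s$-regular* set. We then reach the critical dimension $n-1$ in $\mathbb R^n$, both for complements that are thick in some dimension $s>n-1$ and for all simply connected planar domains. The first of these two results fails in general PI-spaces.

## 1. Introduction

Let $\Omega$ be a proper domain in a metric space $X$. Write $K=X\setminus\Omega$ and $\delta=\operatorname{dist}(\cdot,K)$. The *visible boundary* $\mathrm{Vis}_c(z_0)$ is the set of $y\in\partial\Omega$ joined to $z_0\in\Omega$ by a $c$-John curve, that is, a curve $\gamma$ with $\ell(\gamma(z,y))\le c\,\delta(z)$ for all $z\in\gamma$. Up to a change of $c$, this is the set $\partial\Omega_{z_0}(c)\cap\partial\Omega$ of [GK].

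Let $\mathcal H^s_\infty(E)=\inf\{\sum r_i^s:E\subset\bigcup B(x_i,r_i)\}$, and fix $\rho_0\in(0,\infty]$. The problem is to decide when the thickness condition
$$\mathcal H^s_\infty(K\cap B(y,r))\ge c_0r^s\qquad(y\in\partial\Omega,\ 0<r\le\rho_0)\tag{$T_s$}$$
implies, quantitatively, the visibility estimate
$$\mathcal H^t_\infty(\mathrm{Vis}_C(z_0))\ge C^{-1}\delta(z_0)^t\qquad(z_0\in\Omega,\ \delta(z_0)\le\rho_0).\tag{$V_t$}$$
The hypothesis of [GK], which has $\partial\Omega$ in place of $K$, implies $(T_s)$. Also, $(T_s)$ implies $(T_t)$ for $t<s$.

### Known results

- Koskela, Nandi and Nicolau [KNN] proved $(V_t)$ for all $t<1$ in bounded simply connected planar domains. They describe $t=1$ as the best one can hope for.
- Azzam [A] proved $(T_s)\Rightarrow(V_t)$ in $\mathbb R^n$ for $t<s\le n-1$, using chord-arc subdomains. He observed that the implication fails for $s=t=n-1$, because of an example of Bishop and Jones.
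- Gibara and Korte [GK] proved $(V_t)$ for $t<s\le Q-1$ in $Q$-regular spaces supporting a Poincaré inequality with sufficiently small exponent.
- Eriksson-Bique, Gibara, Korte and Shanmugalingam [E1] proved the endpoint $t=s<n-1$, and a version for general gauges in doubling PI-spaces. In [E2] they constructed a Frostman measure on the visible boundary, with a loss in the exponent.
- The estimate $(V_{n-1})$ is known under additional regularity. Examples are uniform domains with thick boundary [KL], and domains with Ahlfors regular boundary and two-sided corkscrews [DJ].

### New results

Let $\mu$ be a doubling measure on $X$. Following [E1], we work with gauges. We call $h(x,r)>0$ a *gauge of codimension at least $q$* if
$$h(x,r)\le C_hh(x',r')\quad\text{whenever } d(x,x')\le r,\ r/2\le r'\le 2r,$$
and
$$\frac{\mu(B(x,r))}{\mu(B(x,R))}\le C_h\Big(\frac rR\Big)^q\frac{h(x,r)}{h(x,R)}\quad\text{whenever } r\le R.\tag{1.1}$$
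Examples are $\mu(B(x,r))/r^q$, and $r^{Q-q}$ in a $Q$-regular space. Let $\mathcal H^h_R$ be the corresponding content, using balls of radius at most $R$.

A domain $U$ is *$C$-uniform* if any $x,y\in U$ are joined by a curve of length at most $Cd(x,y)$ whose points $z$ satisfy $\ell_z\le C\operatorname{dist}(z,X\setminus U)$. Here $\ell_z$ is the length of the shorter of the two subarcs determined by $z$.

**Theorem A.** *Let $(X,d,\mu)$ be complete and doubling and support a $(1,p)$-Poincaré inequality. Let $h$ have codimension at least $q$, where $q>p$ or $q=p>1$. Suppose that*
$$\mathcal H^h_r(K\cap B(y,r))\ge c_0h(y,r)\qquad(y\in\partial\Omega,\ 0<r\le\rho_0).\tag{1.2}$$
*Let $z_0\in\Omega$ and $R=\delta(z_0)\le\rho_0$. Then there are a $C$-uniform domain $U$ with $B(z_0,R/C)\subset U\subset\Omega\cap B(z_0,CR)$ and a measure $\sigma$ with compact support $F\subset\partial U\cap\partial\Omega$ such that*
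$$\sigma(F)\ge C^{-1}h(z_0,R),\qquad \sigma(B(y,r))\le Ch(y,r)\quad(y\in X,\ r\le R).$$
*If moreover $h(x,r)\le C_hh(x,r')$ for $r\le r'$, then $\sigma(B(y,r))\ge C^{-1}h(y,r)$ for $y\in F$ and $r\le R$. The constant $C$ depends only on the constants in the hypotheses.*

Such a $U$ is a John domain with centre $z_0$, so $F\subset \mathrm{Vis}_{C'}(z_0)$. In the setting of [GK], take $h=r^s$ with $s\le Q-p$ and $s<Q-1$. Then $F$ is Ahlfors $s$-regular and $(V_s)$ holds. The content estimate itself is due to [E1]. The uniform subdomain and the regular set at the endpoint are new.

**Theorem B.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, satisfy $(T_{n-1})$. Suppose that for some $\beta>0$,*

**(N)** *for $y\in\partial\Omega$ and $0<r\le\rho_0$, the set $K\cap B(y,r)$ is not contained in the $\beta r$-neighbourhood of any hyperplane.*

*Then $(V_{n-1})$ holds with $C=C(n,c_0,\beta)$.*

No upper bound on the size of $\partial\Omega$ and no quantitative connectivity is assumed. The theorem covers, for instance, every domain with exterior corkscrews. It also settles the remaining pairs of exponents in $\mathbb R^n$.

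**Corollary.** *Let $0<s\le n$ and $t>0$. In $\mathbb R^n$, $(T_s)$ quantitatively implies $(V_t)$ if and only if $t\le\min(s,n-1)$ and $(s,t)\ne(n-1,n-1)$.*

*Proof.* The new case is $t=n-1<s$. The part of $B(y,r)$ within $\beta r$ of a hyperplane has $s$-content at most $C\beta^{s-n+1}r^s$. So $(T_s)$ implies (N) for small $\beta$, and Theorem B applies. The other positive cases follow from [E1] or Theorem A. The negative cases are given by a half-space, the complement of an $s$-regular set, and the example in [A]. ∎

**Theorem C.** *There is an absolute constant $C$ such that $\mathcal H^1_\infty(\mathrm{Vis}_C(z_0))\ge\delta(z_0)/C$ for every simply connected domain $\Omega\subsetneq\mathbb C$ and every $z_0\in\Omega$.*

This is the endpoint of [KNN]. Finally, in contrast with the theorem of [GK], the case $t=n-1<s$ has no analogue in general PI-spaces.

**Proposition D.** *There are a compact $Q$-regular space supporting a $(1,1)$-Poincaré inequality and a constant $c_0>0$ with the following property. For every $c$, some domain satisfies $(T_Q)$ with constant $c_0$ and $\rho_0=1$, and has $\mathcal H^{Q-1}_\infty(\mathrm{Vis}_c(z_0))=0$ for some $z_0$ with $\delta(z_0)\le 1$.*

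## 2. Proof of Theorem A

By the Keith–Zhong theorem [KZ], a Poincaré exponent $p>1$ can be lowered slightly, so we may assume $q>p$. After a bi-Lipschitz change of metric, $X$ is proper and geodesic, and
$$\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le Cr\Big(\frac1{\mu(B)}\int_B(\operatorname{Lip}f)^p\,d\mu\Big)^{1/p}\tag{2.1}$$
for balls $B$ of radius $r$ and locally Lipschitz $f$ on $B$; see [GK, §2]. Implicit constants depend only on the data.

### 2.1. Thickening a network of curves

The choice of radii in the next proof is an idea of Rajala [R].

**Lemma 2.1.** *Let $S\subset\Omega$ be bounded. Suppose that any $x,y\in S$ are joined by a curve in $S$ of length $\lesssim d(x,y)+\delta(x)+\delta(y)$ whose points satisfy $\ell_z\lesssim\delta(z)$. Then there is a $C$-uniform domain $U$ with*
$$\bigcup_{z\in S}B(z,\delta(z)/C)\subset U\subset\bigcup_{z\in S}B(z,\delta(z)).$$

*Proof.* Rescale so that $\delta\le1$ on $S$. For a small $\lambda$, let $N_j$ be a maximal $\lambda^j$-separated subset of $X$. Choose radii $\rho_\xi\in[2\lambda^j,3\lambda^j]$, $\xi\in N_j$, one at a time, so that
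$$|d(\xi,\zeta)-\rho_\xi-\rho_\zeta|\ge a\lambda^j\qquad(\xi\ne\zeta\text{ in }N_j).\tag{2.2}$$
Only boundedly many $\zeta$ constrain each $\xi$. So this is possible with $a\in(0,1)$ depending only on the doubling constant. Fix $\lambda=a/100$.

Put $S_j=\{z\in S:\delta(z)\ge10\lambda^j\}$ and $U_0=\emptyset$. Let $U_j$ be the union of the balls $B(\xi,\rho_\xi)$ with $\xi\in N_j$ and $\operatorname{dist}(\xi,U_{j-1}\cup S_j)<\lambda^j$. Let $U=\bigcup U_j$ and $\delta_U=\operatorname{dist}(\cdot,X\setminus U)$. Since $U_j$ contains the $\lambda^j$-neighbourhood of $U_{j-1}\cup S_j$, we have $\delta_U\gtrsim\delta$ on $S$.

Given $x\in U_J$, put $x_J=x$. Given $x_i\in U_i$, choose a ball of $U_i$ containing it, with centre $\xi_i$, and a point $x_{i-1}\in U_{i-1}\cup S_i$ within $\lambda^i$ of $\xi_i$. Stop when $x_{i-1}\notin U_{i-1}$. Then $z=x_{i-1}$ lies in $S_i\setminus S_{i-1}$.

Join $x_J,\xi_J,x_{J-1},\dots,z$ by geodesics. The total length is at most $5\lambda^i\le\delta(z)/2$. This gives the second inclusion and $\delta(x)\approx\delta(z)\approx\lambda^i$.

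At distance $t$ from $x_k$ on $[x_k,\xi_k]$ we have $\delta_U\ge t$, and also $\delta_U\ge\lambda^{k+1}-t$ if $k<J$. On $[\xi_k,x_{k-1}]$ we have $\delta_U\ge\lambda^k$. Hence, along the whole curve, the length travelled from $x$ is $\lesssim\delta_U$.

Now take $x\ne y$ in $U$, and $j$ with $a\lambda^{j+1}/2<d(x,y)\le a\lambda^j/2$. Construct such curves from $x$ and from $y$, starting with a large $J>j$.

If one of them stops at an index $i>j$, then $\delta(x),\delta(y)\lesssim d(x,y)$. Joining their endpoints by a curve in $S$ gives a uniform curve.

Otherwise $d(x_j,y_j)\le a\lambda^j/2+10\lambda^{j+1}<a\lambda^j$. By (2.2), the corresponding centres $\xi,\zeta\in N_j$ satisfy $d(\xi,\zeta)\le\rho_\xi+\rho_\zeta-a\lambda^j$. Thus $\delta_U\ge a\lambda^j/2$ on a geodesic $[\xi,\zeta]$. Going from $x$ to $\xi$ to $\zeta$ to $y$ gives a uniform curve. ∎

### 2.2. Rich and poor nodes

Put $\eta=10^{-3}$ and $r_k=\eta^kR$. By [HK], there are nested partitions $\mathcal D_k$ of $K$ into "cubes" $D$, with centres $y_D\in D$, such that
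$$K\cap B(y_D,r_k/3)\subset D\subset B(y_D,2r_k).$$
Set $a(D)=\mathcal H^h_{2r_k}(D)$. Then
$$a(D)\approx h(y_D,r_k),\qquad a(D)\le\sum_{D'\in\mathcal D_{k+1},\,D'\subset D}a(D').\tag{2.3}$$
Only the lower bound needs proof. A ball of radius between $r_k/6$ and $2r_k$ that meets $D$ already costs $\gtrsim h(y_D,r_k)$. For covers by smaller balls, use (1.2) if $\partial\Omega$ meets $B(y_D,r_k/6)$. If it does not, that ball lies in $D$, and we use (1.1).

We distribute mass by the following rule.

**Splitting rule.** *If $0<w\le\sum a(D)$, the sum being over a finite family, then $w$ can be divided among a subfamily into parts with $\min(w,a(D)/2)\le w_D\le a(D)$.*

To see this, take a minimal subfamily with $\sum a(D)\ge w$ and divide $w$ in proportion to $a(D)$. If the subfamily has more than one member, minimality gives $\sum a(D)<2w$.

We shall fix a large $M$ and then integers $1\le l<m$, in this order. A *node* $v$ of generation $k$ consists of a cube $D_v\in\mathcal D_k$ with centre $y_v$, a mass $0<w_v\le a(D_v)$, and an *anchor* $x_v$ with
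$$d(x_v,y_v)\le3r_k,\qquad\delta(x_v)>r_{k+l}.$$
Let $B_v=B(y_v,100r_k)$. Let $V_v$ be the component of $B_v\cap\{\delta>r_{k+m+1}\}$ containing $x_v$, and put
$$Z_j=\{x\in V_v:r_{k+j+1}<\delta(x)\le r_{k+j}\},\qquad1\le j\le m.$$
Call $v$ *rich* if some $Z_j$ contains a $400r_{k+j}$-separated set $\{x_i\}$ with
$$\sum_ih(x_i,r_{k+j})\ge Mh(y_v,r_k).$$
Otherwise call $v$ *poor*. The next lemma adapts the counting argument of [GK].

**Lemma 2.2.** *Given $M$, one can choose $l$ and $m$ so that the following holds for each poor node $v$ of generation $k$. The set $V_v\cap\{\delta>r_{k+l}\}$ contains more than half the measure of every ball $B(y,r_{k+1})\subset B_v$.*

*Proof.* Take a maximal separated set in $Z_j$. Doubling and (1.1) give
$$\mu(\overline{Z_j})\le CM\eta^{jq}\mu(B_v),$$
with $C$ independent of $l$ and $m$. Hence $\mu(V_v\cap\{\delta\le r_{k+l}\})/\mu(B_v)$ is as small as we wish when $l$ is large. Fix such an $l$.

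On $B_v$, define $f=0$ outside $V_v$ and
$$f=\min\Big(1,\frac{\delta-r_{k+m+1}}{r_{k+m}-r_{k+m+1}}\Big)\quad\text{on }V_v.$$
This function is locally Lipschitz, with $\operatorname{Lip}f\le2r_{k+m}^{-1}\mathbf 1_{\overline{Z_m}}$. It equals $1$ on $B'=B(x_v,r_{k+l}/2)$. By (2.1),
$$\min\big(\mu(B'),\mu(B_v\setminus V_v)\big)\le C\big(M\eta^{m(q-p)}\big)^{1/p}\mu(B_v).$$
The ratio $\mu(B')/\mu(B_v)$ is bounded below independently of $m$. So $\mu(B_v\setminus V_v)/\mu(B_v)$ is as small as we wish when $m$ is large. Doubling completes the proof. ∎

### 2.3. The tree

The root has generation $0$ and anchor $z_0$. Its cube $D$ contains a point of $K$ nearest to $z_0$, and its mass is $a(D)$. At stage $k=0,1,\dots$ we process all nodes of generation $k$.

1. Choose a maximal family of rich nodes whose centres are $400r_k$-separated. Call them *leaders*. Every other node whose centre is at distance less than $400r_k$ from a leader's centre gives its mass to one such leader, and has no children. The remaining nodes are poor. Call them *ordinary*.

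2. An ordinary node $v$ splits its mass among the cubes $D'\in\mathcal D_{k+1}$ contained in $D_v$. Each cube that receives mass becomes a child. By Lemma 2.2, it has an anchor in $V_v\cap B(y_{D'},r_{k+1})$.

3. For a leader $v$, take $j$ and $\{x_i\}$ from the definition of richness. Let $D_i\in\mathcal D_{k+j}$ contain a point of $K$ nearest to $x_i$. The centres of these cubes are $394r_{k+j}$-separated. Split the leader's total mass among the $D_i$. Those that receive mass become children of generation $k+j$, with anchors $x_i$.

Lemma 2.3 below, applied to the preceding stages, shows that the nodes of generation $k$ have distinct cubes. A leader's total mass is therefore at most $Ch(y_v,r_k)$, whereas $\sum a(D_i)\ge C^{-1}Mh(y_v,r_k)$. Here $C$ is independent of $M,l,m$. We fix $M=C^2$, which makes step 3 possible.

A child's centre is within $101r_k$ of the centre of its parent of generation $k$. So all descendants of that parent have centres within $102r_k$ of it. Call two nodes of the same generation $k$ *neighbours* if their centres are within $300r_k$ of each other. Every node is its own neighbour.

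**Lemma 2.3.** *Distinct neighbours have ordinary parents, possibly the same one. Distinct nodes of the same generation have distinct cubes.*

*Proof.* We first prove the following by induction on $i$:

(∗) Let $u$ be a leader of generation $i$, and let $v$ be $u$ or a descendant of $u$. Let $v'$ be a node of generation greater than $i$ that does not descend from $u$. Then $d(y_v,y_{v'})\ge196r_i$.

Suppose that $v'$ has an ancestor of generation $i$. That ancestor has children, so its centre is at least $400r_i$ from $y_u$, and (∗) follows. Otherwise $v'$ descends from a leader $u'$ of generation less than $i$ whose children have generation greater than $i$. Then $v$ does not descend from $u'$. Apply the induction hypothesis to $u'$, with the roles of $v$ and $v'$ exchanged.

By (∗) and the separation in step 3, a child of a leader has no neighbour but itself. This proves the first assertion. Two distinct nodes with the same cube would therefore have distinct ordinary parents with the same cube. The second assertion follows by induction on the generation. ∎

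### 2.4. The uniform domain

If $v$ has generation $k$, any two points of $V_v$ can be joined by a curve of length $\lesssim r_k$ on which $\delta\approx r_k$. Indeed, a maximal $(r_{k+m+1}/10)$-separated subset of the connected set $V_v$ has bounded cardinality, and we can chain through it by short geodesics.

Join each anchor to its parent's anchor by such a curve. If $v,v'$ are distinct neighbours of generation $k$, the sets $V$ of their parents intersect, since each contains more than half of $B(y_v,r_k)$. So we can also join $x_v$ to $x_{v'}$ by such a curve. Let $S$ be the union of all these curves. It has diameter $\lesssim R$.

Let $v,v'$ be any two nodes, of generations $i,i'$. Take the largest $k$ for which their lineages contain neighbours $u,u'$ of generation $k$. Here a lineage includes the node itself. We claim that
$$r_k\lesssim d(y_v,y_{v'})+r_i+r_{i'}.\tag{2.4}$$
This is clear if $u=v$ or $u'=v'$. Otherwise both $u$ and $u'$ have children, so either $u=u'$ or both are ordinary. In both cases the next nodes in the two lineages have the same generation $k+j$, with $j\le m$. They are not neighbours, so $d(y_v,y_{v'})\ge(300-204)r_{k+j}$. This proves (2.4).

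Given two points of $S$, follow their curves to anchors $x_v$ and $x_{v'}$. Then go up from $x_v$ to $x_u$, across to $x_{u'}$, and down to $x_{v'}$. Summing geometric series and using (2.4), we see that this curve satisfies the hypothesis of Lemma 2.1. That lemma supplies $U$.

### 2.5. The measure

Let $\sigma_k$ place mass $w_v$ at $y_v$ for each node that has been created but not yet processed at the start of stage $k$. These nodes have generations between $k$ and $k+m$.

Stage $k$ preserves total mass and moves mass by at most $501r_k$. So $\sigma_k$ converges weakly to a measure $\sigma$ of total mass $\approx h(z_0,R)$, and $\sigma$ is obtained from $\sigma_k$ by moving mass at most $502r_k$. Every point of $F=\operatorname{supp}\sigma$ is a limit of centres, which lie in $K$, and of anchors, which lie in $U$. Hence $F\subset\partial U\cap\partial\Omega$.

By Lemma 2.3, doubling and (2.3),
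$$\sigma(B(y,r_k))\le\sigma_k(B(y,503r_k))\lesssim h(y,r_k).$$

For the lower bound, the splitting rule gives $w_v\ge\frac12\min a(D_u)$, the minimum being over the lineage of $v$. Under the additional hypothesis on $h$, this gives $w_v\gtrsim a(D_v)$. Every $y\in F$ is within $502r_k$ of an atom of $\sigma_k$. Therefore $\sigma(B(y,1005r_k))\gtrsim h(y,r_k)$. Theorem A follows. ∎

## 3. Proof of Theorem B

In this section $d=n-1$, and $P(V;\cdot)$ denotes the perimeter measure of $V$. We use three standard facts about sets of finite perimeter [Mag]: De Giorgi's blow-up theorem, the relative isoperimetric inequality in boxes, and the bound of the integrated perimeters of horizontal slices by the full perimeter.

After decreasing $c_0$ and $\beta\le1$, both hypotheses hold at every $y\in K$. Indeed, $B(y,r/2)$ either lies in $K$ or meets $\partial\Omega$. We prove the following dual statement.

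**Proposition 3.1.** *There are $\theta>0$ and $C$, depending only on $n,c_0,\beta$, with the following property. If $\delta(z_0)\le\rho_0$ and $\nu$ is a Borel measure with $\nu(\mathbb R^n)\le\theta\delta(z_0)^d$, then some $y\in\mathrm{Vis}_C(z_0)$ satisfies $\nu(B(y,r))\le Cr^d$ for all $r>0$.*

This implies Theorem B. Given a cover of $\mathrm{Vis}_C(z_0)$ by balls $B(x_i,r_i)$, place mass $2Cr_i^d$ at $x_i$. The conclusion of the proposition fails for this measure, so $2C\sum r_i^d>\theta\delta(z_0)^d$.

To find $y$ we descend through the scales. If we can reach a flat piece of boundary on which $\nu$ has density at most one, we restart there without losing a constant. If we cannot, then in the limit $\nu$ dominates the perimeter of the region we can reach, and this makes flatness persist. The use of a density threshold is in the spirit of [DJ] and of Allard's regularity theorem.

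### 3.1. Positions and steps

A *cube* $R$ of radius $r\le8\rho_0$ is the image of $(-1,1)^n$ under a specified similarity of ratio $r$. Statements about a cube are made in its own coordinates $(u,t)\in\mathbb R^d\times\mathbb R$. In these coordinates $R=(-1,1)^n$, distances are divided by $r$, and $\nu$ is divided by $r^d$. Both hypotheses are then available at radius $1/8$. Put $W=(-\frac9{10},\frac9{10})^n$.

Let $\tau=\beta/100$. We shall choose $A\ge1$ large and then $b,\theta,\gamma>0$ small, in this order, with $b\le1/8$ and $A\theta\le1$.

A *position* is a pair $(R,x)$ such that
$$x\in[-\tfrac12,\tfrac12]^n,\qquad\delta(x)\ge b,\qquad K\cap(-\tfrac14,\tfrac14)^n\ne\emptyset,\qquad\nu(R)\le2^n.$$
A position is

- *light* if $\delta(x)\ge1/8$ and $\nu(R)\le\theta$;
- *flat* if $x=(0,\frac12)$, $\delta(x)\ge1/8$ and $\nu(R\cap\{|t|>\tau\})\le\gamma$;
- a *wall* if it is flat and $\nu([-\frac35,\frac35]^d\times(-1,1))\le(6/5)^d$;
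- *good* if it is light or a wall.

There is an *$L$-step* from $(R,x)$ to a position $(R',x')$ if, in the coordinates of $R$, the following hold:

- $R'\subset W$, and the radius of $R'$ lies in $[1/L,1/2]$;
- $x$ is joined to $x'$ by a curve of length at most $L$ on which $\delta\ge1/L$.

A position is *$L$-stuck* if there is no $L$-step from it to a good position.

**Claim 3.2.** *There is $L=L(n,c_0,\beta)$ such that every good position starts either an infinite sequence of $L$-steps, or a nonempty finite sequence of $L$-steps ending at a good position.*

*Proof of Proposition 3.1 from the claim.* The cube of radius $r_0=8\delta(z_0)$ centred at $z_0$, with $x=z_0$, is light. Applying the claim repeatedly, we obtain an infinite sequence of $L$-steps through cubes $R_k$ of radii $r_k$. These cubes shrink to a point $y\in K$.

On the curve leaving the $k$th position we have $\delta\ge r_k/L$, and the remaining length is at most $2Lr_k$. So $y\in\mathrm{Vis}_{2L^2}(z_0)$.

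Also $B(y,r_k/10)\subset R_k$, $\nu(R_k)\le2^nr_k^d$ and $r_{k+1}\ge r_k/L$. This gives the required bound for $r\le r_0/10$. For larger $r$, use the bound on the total mass. ∎

### 3.2. Limits of stuck positions

Consider closed sets $K_j$ satisfying the hypotheses, measures $\nu_j$, and $L_j$-stuck positions $(R,x_j)$ with $L_j\to\infty$. Normalize so that $R=(-1,1)^n$. Pass to a subsequence along which

- $x_j\to x$;
- $\nu_j\to\nu$ weakly as Radon measures on $R$;
- $\delta_j=\operatorname{dist}(\cdot,K_j)$ converges locally uniformly to $\delta=\operatorname{dist}(\cdot,K)$ for a closed set $K$.

Let $V$ be the component of $W\setminus K$ containing $x$. We call $(K,\nu,V)$ a *stuck limit*. Note that $\partial V\cap W\subset K$. Since $V$ is open and connected, we have:

**(R)** If $x'\in V$, then for some $L$ and all large $j$, the point $x_j$ is joined to $x'$ by a curve of length at most $L$ on which $\delta_j\ge1/L$.

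In particular, if $x'\in V$ and $R'\subset W$ has radius at most $1/2$, then $(R',x')$ is not a good position for $(K_j,\nu_j)$ when $j$ is large.

Put $C_1=10\sqrt n$, and let $E_\rho$ denote the open $C_1\rho$-neighbourhood of a set $E$.

**Lemma 3.3.** *Every stuck limit has the following properties.*

*(a) If $E$ is compact and $E_\rho\subset W$, then $|V\cap E\cap\{\delta\le\rho\}|\le C(n)\theta^{-1}\rho\,\nu(E_\rho)$.*

*(b) $V$ has finite perimeter in $W$, and $P(V;\cdot)\le\nu$ on $W$.*

*Proof.* (a) Suppose that $z\in V$ and $B(z,C_1\delta(z))\subset W$. Then
$$\nu(B(z,C_1\delta(z)))\ge\theta\delta(z)^d.$$
Otherwise the cube of radius $6\delta(z)$ centred at $z$, with $x'=z$, would be light for all large $j$.

It follows that $V\cap E\cap\{\rho/2<\delta\le\rho\}$ is covered by at most $2^d\theta^{-1}\rho^{-d}\nu(E_\rho)$ balls of radius $2C_1\rho$. Apply this with $2^{-i}\rho$ for each $i\ge0$, and add the volumes.

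(b) The functions $\mathbf 1_V\min(1,\delta/\rho)$ are Lipschitz on $W$ and converge to $\mathbf 1_V$ as $\rho\to0$. By (a), their gradients are bounded in $L^1_{\rm loc}(W)$. So $V$ has locally finite perimeter.

Let $f$ be the density of $\nu$ with respect to $P(V;\cdot)$. At $P(V;\cdot)$-almost every $y$, the blow-ups of $V$ converge to a half-space, and those of $\nu$ converge to $f(y)$ times surface measure on its boundary. It suffices to show that $f(y)\ge1$ at such a point. Suppose that $f(y)<1$.

Let $R'$ be a cube of small radius $r$ centred at $y\in K$, with the $t$-axis along the inner normal. Work in its coordinates, and put $x'=(0,\frac12)$. For small $r$, the three bounds on $\nu$ required of a wall hold strictly, even for the closures of the sets involved.

Let $E=\overline B(x',1/4)$ and $\rho=1/(16C_1)$. As $r\to0$ we have $|E\setminus V|\to0$ and $\nu(E_\rho)\to0$. By (a), which is scale invariant, $|E\cap\{\delta\le\rho\}|\to0$. Hence $K$ misses $B(x',1/6)$ for small $r$. This ball meets $V$, so $x'\in V$.

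Thus $(R',x')$ is a wall for $(K_j,\nu_j)$ for all large $j$, which is impossible. ∎

### 3.3. Continuing from a light position

Fix $A\ge1$ with $(5\sqrt n)^d/A<c_08^{-d}$.

**Lemma 3.4.** *For suitable $b$ and $\theta$, there is $L_1$ with the following property. Let $(R,x)$ be an $L_1$-stuck position with $\nu(R)\le A\theta$. Let $y\in K\cap(-\frac38,\frac38)^n$ and $R'=y+(-\frac14,\frac14)^n$, and suppose that $\nu(R')\le A\theta4^{-d}$. Then there is an $L_1$-step to a position $(R',x')$.*

*Proof.* Otherwise, take counterexamples with $L_1=j$. Pass to a stuck limit with $y_j\to y$, and put $E=\overline B(y,1/10)$. Lemma 3.3(a) gives, for small $b$,
$$|V\cap E\cap\{\delta\le b\}|\le C(n)Ab.$$
Choose $b=b(n,A)$ so that both this bound and $|B(0,b)|$ are less than $|E|/2$.

By Lemma 3.3(b) and the isoperimetric inequality,
$$\min(|V|,|W\setminus V|)\le C(n)(A\theta)^{n/d}.$$
Choose $\theta$ so that the right side is less than $|B(0,b)|$. Since $B(x,b)\subset V$, we get $|W\setminus V|<|E|/2$.

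So some $x'\in E\cap V$ has $\delta(x')>b$. For large $j$, the pair $(R'_j,x')$ is a position, and by (R) it is reached by a $j$-step. This is a contradiction. ∎

### 3.4. Continuing from a flat position

The next lemma is the only place where (N) is used.

**Lemma 3.5.** *If $\gamma$ is small enough, every stuck limit of flat positions has the following properties.*

*(a) $[-\frac34,\frac34]^d\times[3\tau,\frac34]\subset V$.*

*(b) For every open cube $S\subset[-\frac35,\frac35]^d$ of side at least $1/5$,*
$$P\big(V;S\times(-\tfrac12,\tfrac12)\big)\ge|S|.$$
*If equality holds, then in this cylinder $V$ agrees almost everywhere with $\{t>t_0\}$, for some $|t_0|\le3\tau$.*

*Proof.* Put $T^+=(-\frac45,\frac45)^d\times(2\tau,\frac45)$ and $G^+=[-\frac34,\frac34]^d\times[3\tau,\frac34]$. Let $T^-$ and $G^-$ be their reflections in $\{t=0\}$.

We have $P(V;T^\pm)\le\gamma$. So for each sign, either $|T^\pm\cap V|$ or $|T^\pm\setminus V|$ is at most $C\gamma^{n/d}$. In the second case call $T^\pm$ *full*.

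If $T^\pm$ is full, then $G^\pm\subset V$. Indeed, suppose that $y\in K\cap G^\pm$. Apply Lemma 3.3(a) to $E=\overline B(y,\rho)$ with $\rho=\tau/(2C_1)$. It gives
$$|E|\le C\gamma^{n/d}+C\theta^{-1}\rho\gamma,$$
which is false for small $\gamma$. So the connected set $G^\pm$ misses $K$. It meets $V$, and hence lies in $V$.

The box $T^+$ is full, because it contains $B(x,1/8)\subset V$. This proves (a). If $T^-$ were also full, then $K_j$ would miss $G^+\cup G^-$ for large $j$. This contradicts (N) in a ball of radius $1/8$ centred in $K_j\cap(-\frac14,\frac14)^n$. Hence
$$|V\cap T^-|\le C\gamma^{n/d}.\tag{3.1}$$

To prove (b), put
$$a(t)=|\{u\in S:(u,t)\in V\}|,\qquad p(t)=P\big(V;S\times(-\tfrac12,t)\big).$$
For $t<t'$ outside a null set, $|a(t)-a(t')|\le|D_t\mathbf 1_V|(S\times(t,t'))$. On $J=(-\frac12,-2\tau)$ the essential oscillation of $a$ is therefore at most $\gamma$. Together with (3.1), this gives $a\le|S|/2$ almost everywhere on $J$.

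Slicing and the isoperimetric inequality in $S$ now give, for $t\in J$,
$$\gamma\ge p(t)\ge g(t):=c(n)\int_{-1/2}^ta^{(d-1)/d}.$$
When $d=1$, the integrand is to be read as $\mathbf 1_{\{a>0\}}$.

Suppose that $a>p/2$ almost everywhere on $J$. Then $g>0$ and $g'\ge c(n)(g/2)^{(d-1)/d}$. As in De Giorgi's density estimate, integration bounds $g(-1/4)$ below by a positive dimensional constant. This is impossible for small $\gamma$.

So there is $t_1\in J$, outside the exceptional null set, with $a(t_1)\le p(t_1)/2$. Since $a=|S|$ on $[3\tau,\frac12)$,
$$P\big(V;S\times(-\tfrac12,\tfrac12)\big)\ge p(t_1)+|D_t\mathbf 1_V|\big(S\times(t_1,\tfrac12)\big)\ge p(t_1)+|S|-a(t_1)\ge|S|+\tfrac12p(t_1).$$

If the left side equals $|S|$, then $p(t_1)=0$ and $|D\mathbf 1_V|=|D_t\mathbf 1_V|$ in the cylinder. Thus $\mathbf 1_V$ depends only on $t$ there, and it has exactly one jump. The jump lies in $[-2\tau,3\tau]$ by what we know of $a$. ∎

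**Lemma 3.6.** *(a) For every $\kappa>0$ there is $L_2(\kappa)$ such that every $L_2(\kappa)$-stuck flat position satisfies*
$$\nu(S\times(-1,1))\ge(1-\kappa)|S|$$
*for each of the $6^d$ open grid cubes $S$ of side $1/5$ in $[-\frac35,\frac35]^d$.*

*(b) There are $\varepsilon>0$ and $L_3$ with the following property. Let $S$ be one of the open cubes $(\pm\frac1{10},\dots,\pm\frac1{10})+(-\frac12,\frac12)^d$. If an $L_3$-stuck flat position satisfies $\nu(S\times(-1,1))\le1+\varepsilon$, then there is an $L_3$-step from it to a flat position with the same axes and with cube of the form $S\times I$.*

*Proof.* A sequence of counterexamples to (a) has a stuck limit that contradicts Lemmas 3.3(b) and 3.5(b), by lower semicontinuity on open sets.

For (b), take counterexamples with $\varepsilon=1/j$, $L_3=j$ and a common $S$, and pass to a stuck limit. Then $\nu(S\times(-1,1))\le1=|S|$. So equality holds in Lemma 3.5(b), with some $t_0$. Let $u_0$ be the centre of $S$, and put
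$$R'=S\times(t_0-\tfrac12,t_0+\tfrac12),\qquad x'=(u_0,t_0+\tfrac14).$$

The centre of $R'$ lies in $\partial V$, and hence in $K$. By Lemma 3.5(a), $B(x',1/8)\subset V$. Moreover $\nu_j(R')\le1+1/j$, while
$$\liminf_j\nu_j\big(R'\cap\{|t-t_0|<\tau/2\}\big)\ge P\big(V;R'\cap\{|t-t_0|<\tau/2\}\big)=1.$$
So the $\nu_j$-mass of the rest of $R'$ tends to zero. Thus $(R',x')$ is a flat position for large $j$. By (R) it is reached by a $j$-step, a contradiction. ∎

### 3.5. Proof of Claim 3.2

Put $\kappa=\varepsilon/(2\cdot15^d)$ and $L=\max(L_1,L_2(\kappa),L_3)$. Let $(R,x)$ be good, and work in its coordinates. Suppose that no nonempty finite sequence of $L$-steps leads from it to a good position. Then it, and every position reachable from it by $L$-steps, is $L$-stuck. We construct an infinite sequence of steps.

**Case 1: the position is light.** Consider the points $y$ for which
$$\nu\big(R\cap(y+(-\rho,\rho)^n)\big)>A\theta\rho^d\quad\text{for some }\rho>0.$$
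By the $5r$-covering lemma, they form a set of $d$-content at most $(5\sqrt n)^d/A<c_08^{-d}$. By thickness, some $y\in K\cap(-\frac38,\frac38)^n$ lies outside this set. Lemma 3.4 gives successive steps through the cubes $y+4^{-k}(-1,1)^n$, $k\ge1$.

**Case 2: the position is a wall.** Let $Q_0=[-\frac15,\frac15)^d$. Use the dyadic grid of $\mathbb R^d$ in which $Q_0$ has generation $0$. For $S\subset3Q_0$ put $\bar\nu(S)=\nu(S\times(-1,1))$. The wall condition gives $\bar\nu(3Q_0)\le|3Q_0|$.

Call a dyadic cube $S$ *heavy* if $\bar\nu(S)>(1+\varepsilon)|S|$. Declare $Q_0$ *tame*. Declare a child $Q'$ of a tame cube $Q$ tame if $5Q'$ contains no heavy cube of the generation of $Q'$. Note that $5Q'\subset3Q$.

By Lemma 3.6(b) and induction, each tame $Q$ carries a flat position with cube $\operatorname{int}(5Q)\times I_Q\subset R$. For $Q\neq Q_0$, it is reached by an $L$-step from the position of the parent of $Q$. If there are infinitely many tame cubes, König's lemma gives the required sequence. Suppose that there are only finitely many.

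Let $\mathcal T$ be the finite family of all dyadic cubes $S$ such that, for some tame $Q$, we have $S\subset3Q$ and the side of $S$ is half that of $Q$. By Lemma 3.6(a),
$$\omega(S):=\bar\nu(S)-(1-\kappa)|S|\ge0\qquad(S\in\mathcal T).$$

The family $\mathcal T$ contains all first-generation cubes in $3Q_0$. With each cube of a later generation, it contains its parent and siblings. So the minimal cubes of $\mathcal T$ partition $3Q_0$, and each member of $\mathcal T$ is a union of minimal ones. Let $S_i$ be the maximal heavy members of $\mathcal T$. Additivity of $\omega$ gives
$$\varepsilon\sum_i|S_i|\le\sum_i\omega(S_i)\le\omega(3Q_0)\le\kappa3^d|Q_0|.$$

Every point of $Q_0$ lies in a non-tame child $Q'$ of a tame cube. Then $5Q'$ contains a heavy $S\in\mathcal T$ of the same generation as $Q'$, and $Q'\subset5S$. So the cubes $5S_i$ cover $Q_0$, and
$$|Q_0|\le15^d\frac\kappa\varepsilon|Q_0|=\tfrac12|Q_0|.$$
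This contradiction proves the claim, and Theorem B. ∎

## 4. Proof of Theorem C

We use Makarov's dyadic martingale [Mak] and the stopping time of [KNN]. In [KNN] the derivative of the conformal map is kept bounded. Here we let it grow, fast enough to compensate for the length discarded and slowly enough to preserve the John condition.

For a dyadic interval $I\subset I_0=[0,1)$, let $T(I)=\bar I\times[|I|/2,|I|]$, and let $z_I$ be the midpoint of its top side. Let $f$ map the upper half-plane conformally onto $\Omega$, with $f(z_{I_0})=z_0$. Since $\log f'$ has universally bounded Bloch norm, the limits
$$u_I=\lim_{y\to0}\frac1{|I|}\int_I\log|f'(x+iy)|\,dx$$
exist and differ from $\log|f'|$ on $T(I)$ by at most an absolute constant [Mak]. They form a martingale whose increments are bounded by an absolute constant $B\ge1$.

Put $w(I)=|I|e^{u_I}$. By Koebe's theorem,
$$\delta(f(z))\approx|I||f'(z)|\approx w(I)\qquad(z\in T(I)).\tag{4.1}$$

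**Selecting intervals.** Fix an integer $M\ge36B^2$. The *stopping intervals* of $I$ are the maximal dyadic $J\subset I$ with $|u_J-u_I|\ge M$. Let $G(I)$ be the rest of $I$. Call $I$ *terminal* if $|G(I)|\ge|I|/10$.

Suppose that $I$ is not terminal. Let $p_+$ be the fraction of $I$ covered by stopping intervals with $u_J-u_I\ge M$. Optional stopping gives $(2M+B)p_+\ge\frac45M$, so $p_+\ge1/3$. By Kolmogorov's inequality, the fraction stopped within $3M$ generations is at most $3MB^2/M^2\le1/12$. Hence the family $\mathcal F(I)$ of stopping intervals with
$$M\le u_J-u_I\le M+B,\qquad|J|\le2^{-3M}|I|\tag{4.2}$$
has total length at least $|I|/4$.

Select $I_0$, with order $0$ and mass $1$. If a selected interval $I$ of order $k$ is not terminal, select the members of $\mathcal F(I)$ with order $k+1$, and divide the mass of $I$ among them in proportion to length. If $I$ is terminal, spread its mass uniformly over $G(I)$. This defines a probability measure $m$ on the space of infinite dyadic branches.

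Suppose that $m(J)>0$, and let $I$ be the smallest selected interval containing $J$, of order $k$. Then $|u_J-u_I|<M$, $u_I\ge u_{I_0}+kM$ and $m(J)\le10\cdot4^k|J|$. Since $e^M\ge4$,
$$m(J)\le10e^M\,w(J)/w(I_0).\tag{4.3}$$

**The John condition.** Suppose that $J'\subset J$, $m(J')>0$ and $|J'|=2^{-i}|J|$. By (4.2), the corresponding orders differ by at most $1+i/(3M)$. Therefore
$$u_{J'}-u_J\le2M+(M+B)\Big(1+\frac i{3M}\Big)\le C+\frac i2,$$
and so $w(J')\le C(\sqrt e/2)^iw(J)$.

For a branch $\xi=(J_i)$ in the support of $m$, consider the image under $f$ of the polygon through the points $z_{J_i}$. By (4.1), we have $\delta\approx w(J_i)$ on its $i$th piece. The remaining length is $\lesssim\sum_{k\ge i}w(J_k)\lesssim w(J_i)$. So this is a $C$-John curve ending at a point $\varphi(\xi)\in\partial\Omega$. The same estimate shows that $\varphi$ is continuous.

**The content.** Let $y\in\mathbb C$ and $0<\rho<w(I_0)$. For each $\xi$ with $\varphi(\xi)\in B(y,\rho)$, take the first $J$ on the branch with $w(J)\le\rho$. Then $w(J)\approx\rho$.

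For these intervals, the sets $f(\operatorname{int}T(J))$ are disjoint, have area $\approx\rho^2$, and lie in $B(y,C\rho)$. So there are boundedly many such intervals. By (4.3) and (4.1),
$$m(\varphi^{-1}(B(y,\rho)))\lesssim\rho/w(I_0)\approx\rho/\delta(z_0).$$
This is trivial for $\rho\ge w(I_0)$. The mass distribution principle gives Theorem C. ∎

## 5. Proof of Proposition D

The *order* of a triadic rational $t\in(0,1)$ is the least $n$ with $3^nt\in\mathbb Z$. Laakso's space [L] is the quotient of $[0,1]\times\{0,1\}^{\mathbb N}$ in which $(t,a)$ and $(t,a')$ are identified when $t$ has order $n$ and $a,a'$ differ only in the $n$th digit. It carries the path metric in which the length of a curve is the total variation of $t$.

With the product of Lebesgue measure and the fair Bernoulli measure, this space is $Q$-regular, where $Q=1+\log_32$, and supports a $(1,1)$-Poincaré inequality. Points of equal height whose first $n$ digits agree are within $C3^{-n}$ of each other.

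Given $c$, choose $N\ge2$ with $3^{N-1}>c$. Define
$$t_0=\tfrac13,\qquad w_k=t_{k-1}+3^{-kN},\qquad t_k=w_k-3^{1-(k+1)N}.$$
The intervals $[t_{k-1},w_k]$ decrease to a point $t_\infty<1/2$. The number $w_k$ has order $kN$, and no number in $[t_{k-1},w_k)$ does.

Let $\kappa(a)\in\mathbb N\cup\{\infty\}$ be the least $k$ with $a_{kN}=1$. Put $g(a)=t_{\kappa(a)-1}$, which is a continuous function of $a$. The sets $\{t>g(a)\}$ and $\{t=g(a)\}$ respect the identifications. So $\Omega=\{t>g(a)\}$ is open, with boundary $\{t=g(a)\}$. It is connected, because each of its points is joined vertically to the connected set $\{t>1/2\}$.

If $a$ and $a'$ agree in their first $n$ digits, then $|g(a)-g(a')|\le3^{-n}$. Hence $K$ has measure at least $3^{-n}2^{-n}=3^{-nQ}$ within distance $C3^{-n}$ of each boundary point. This gives $(T_Q)$ with an absolute constant.

Take $z_0$ at height $1$. Consider a curve in $\Omega$ from $z_0$ to a boundary point with $\kappa=k<\infty$, and let $z$ be its last point at height $w_k$. The interval $[t_{k-1},w_k)$ contains no number of order $N,2N,\dots,kN$. So $\{\kappa=k\}$ is open and closed in $\overline\Omega\cap\{t<w_k\}$, and the curve stays in this set after $z$.

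Thus $z=(w_k,a)$ with $\kappa(a)=k$. This point is identified with a point $(w_k,a')$ with $\kappa(a')>k$. Therefore
$$\delta(z)\le w_k-t_k=3^{1-N}3^{-kN}.$$
The remaining length is at least $3^{-kN}$, so the curve is not $c$-John.

It follows that $\mathrm{Vis}_c(z_0)\subset\{t_\infty\}\times\{\kappa=\infty\}$. For each $k$, this set is covered by $2^{k(N-1)}$ balls of radius $C3^{-kN}$. Its $(Q-1)$-content is therefore at most $C2^{-k}$ for every $k$, and so is zero. ∎

## References

[A] J. Azzam, *Accessible parts of the boundary for domains with lower content regular complements*, Ann. Acad. Sci. Fenn. Math. 44 (2019); arXiv:1807.04534.

[DJ] G. David and D. Jerison, *Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals*, Indiana Univ. Math. J. 39 (1990).

[E1] S. Eriksson-Bique, R. Gibara, R. Korte and N. Shanmugalingam, *Sharp Hausdorff content estimates for accessible boundaries of domains in metric measure spaces of controlled geometry*, arXiv:2311.11960.

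[E2] S. Eriksson-Bique, R. Gibara, R. Korte and N. Shanmugalingam, *Traces of Newton-Sobolev functions on the visible boundary of domains in doubling metric measure spaces supporting a $p$-Poincaré inequality*, arXiv:2308.09800.

[GK] R. Gibara and R. Korte, *Accessible parts of the boundary for domains in metric measure spaces*, Ann. Fenn. Math. 47 (2022), 695–706.

[HK] T. Hytönen and A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).

[KL] P. Koskela and J. Lehrbäck, *Weighted pointwise Hardy inequalities*, J. London Math. Soc. 79 (2009).

[KNN] P. Koskela, D. Nandi and A. Nicolau, *Accessible parts of boundary for simply connected domains*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1709.06802.

[KZ] S. Keith and X. Zhong, *The Poincaré inequality is an open ended condition*, Ann. of Math. 167 (2008).

[L] T. Laakso, *Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincaré inequality*, Geom. Funct. Anal. 10 (2000).

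[Mag] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Mak] N. G. Makarov, *Probability methods in the theory of conformal mappings*, Leningrad Math. J. 1 (1990).

[R] T. Rajala, *Approximation by uniform domains in doubling quasiconvex metric spaces*, Complex Anal. Synerg. 7 (2021).
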